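\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\vac}{\left|0\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Large $N$ vertex algebras via two trace identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
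We give a short proof of Zeng's theorem that the multi-trace operators of a matrix $\beta\gamma$ system form a vertex algebra in which the rank $N$ is a variable, and that its planar limit is a vertex Poisson algebra. We realize this vertex algebra inside the product of the ordinary $\beta\gamma$ systems of all finite ranks. Both assertions then follow from one lemma about a second order differential operator acting on traces. Afterwards we check that the result agrees with the construction in the Deligne category.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is an elementary proof of the main results of K.~Zeng \cite{Zeng}: the existence of the large $N$ vertex algebra and of its planar limit. This vertex algebra originates in the twisted holography of K.~Costello and D.~Gaiotto \cite{CG}. Its states are products of traces of matrix valued free fields. The traces should satisfy no relations, which fails for matrices of any fixed size, and yet the size $N$ should remain visible in the OPE.

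Zeng meets both requirements by building a $\beta\gamma$ system in the Deligne category \cite{Deligne}. He then shows that, once the traces are rescaled, the algebra is a deformation quantization of a vertex Poisson algebra \cite[Theorem 5.1]{Zeng}. The rescaling and the limit had been described in physical terms by D.~Gaiotto, A.~L\'opez-Raven, H.~Silverans and Zeng \cite[section 2.2]{GLSZ}, on the basis of the expansion of G.~'t~Hooft \cite{tHooft}.

To state the results, let $U$ be a graded vector space with a finite homogeneous basis $\{\phi^i\}$ and a graded antisymmetric form $\eta^{ij}=\eta(\phi^i,\phi^j)$ of degree $0$. In \cite{Zeng}, $U=A^\vee[-1]$ for a compact $2d$ Calabi--Yau algebra $A$, and $\eta$ comes from the pairing of $A$. Let $V_n$ be the vertex algebra over $\C[\hbar]$ of $n\times n$ matrices of free fields with
\[
\phi^i_{pq}(z)\,\phi^j_{p'q'}(0)\sim \hbar\,\eta^{ij}\,\delta_{qp'}\delta_{pq'}/z\,.
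\]
Let $\Cyc$ be the space of nonempty cyclic words in the $\phi^i$ and their derivatives, which is written $CC^\bullet(A[[t]])[-1]$ in \cite{Zeng}. Put
\[
\cA_{N,\hbar}=S(\Cyc)[N,\hbar]\,.
\]
Taking traces and setting $N=n$ gives maps $\ev_n:\cA_{N,\hbar}\to V_n$.

\begin{theorem}[Zeng]\label{thm:main}\leavevmode
\begin{enumerate}
\item There is a unique structure of vertex algebra over $\C[N,\hbar]$ on $\cA_{N,\hbar}$ for which every $\ev_n$ is a morphism of vertex algebras.
\item Put $d=\hbar^2$ and $\lambda=\hbar N$. Under the same operations,
\[
\widetilde{\cA}_{\lambda,d}=\bigoplus_{r\geq0}\hbar^{r}S^r(\Cyc)[\lambda,d]\ \subset\ \cA_{N,\hbar}
\]
is a vertex algebra over $\C[\lambda,d]$. The quotient $\widetilde{\cA}_{\lambda,d}/d\widetilde{\cA}_{\lambda,d}$ is a commutative vertex algebra, and the operations $d^{-1}a_{(k)}b$, $k\geq0$, make it a vertex Poisson algebra.
\end{enumerate}
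\end{theorem}

The only earlier proof we know is the one in \cite{Zeng}. It obtains the vertex algebra by developing Weyl algebras, fields, Dong's lemma and functoriality in a symmetric monoidal category. It obtains (2) by a separate induction on Wick contractions, which follows three exponents through five cases.

We work instead in $\prod_nV_n$, where the vertex algebra identities hold in each factor and $N=(1,2,3,\dots)$ is the trace of the empty word. The vertex operators are given by the exponential of a second order operator $\Delta$, so it is enough to know what $\Delta$ does to one trace and to a pair of traces. For the rescaled trace $\hbar\Tr$, it splits a trace with coefficient $1$ and joins two traces with coefficient $d$. This one computation yields both the vertex algebra and its limit. There are no exponents to follow, and closed loops need no special treatment because they are traces too.

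The ingredients have precedents. V.~Ginzburg and T.~Schedler \cite{GS} define a Moyal product on multi-traces, with necklaces of length zero allowed, and observe that associativity can be read off from large matrices. Our construction is a vertex algebra analogue of theirs. The two trace identities are classical, and they also underlie the five cases of \cite{Zeng}. Our use of them is modeled on B.~Driver, B.~Hall and T.~Kemp \cite{DHK} and G.~C\'ebron \cite{Cebron}, who show that the Laplacian of $U(N)$ acts on products of normalized traces as a derivation up to order $N^{-2}$. The exponential form of Wick's theorem is an instance of the bicharacter construction of R.~Borcherds \cite{Borcherds,Anguelova}. Vertex algebra identities are transferred from finite rank in other settings by T.~Gem\"unden and C.~Keller \cite{GK} and by A.~Riesen \cite{Riesen}.

Section \ref{sec:prelim} fixes notation and proves two standard lemmas, and section \ref{sec:proof} proves Theorem \ref{thm:main}. In section \ref{sec:Deligne} we check that our $\cA_{N,\hbar}$ is the vertex algebra defined in \cite{Zeng}. There we also recover the categorical $\beta\gamma$ system and the BRST differential of \cite{CG}, neither of which is needed for the theorem.

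\section{Preliminaries}\label{sec:prelim}

Vector spaces are $\Z$-graded and the Koszul sign rule applies throughout, in particular to polynomial and symmetric algebras. Derivatives act from the left.

We use the definition of a vertex algebra by its products \cite[section 4.8]{Kac}. Thus $Y(a,z)b=\sum_k a_{(k)}b\,z^{-k-1}$ is a Laurent series, bilinear over the ground ring, and the vacuum and Borcherds identities hold. A special case of the latter is
\begin{equation}\label{eq:comm}
[a_{(k)},b_{(l)}]=\sum_{j\geq0}\binom{k}{j}(a_{(j)}b)_{(k+l-j)}\,.
\end{equation}

\subsection{The $\beta\gamma$ vertex algebra in finite rank}

A \emph{letter} is a symbol $\phi^i_k$ with $k\geq0$. It has the degree of $\phi^i$ and stands for $\pa^k\phi^i/k!$. We set
\[
T\phi^i_k=(k+1)\phi^i_{k+1}\,,\qquad
\langle\phi^i_k,\phi^j_l\rangle=\eta^{ij}\,\frac{1}{k!}\pa_z^k\,z^{-l-1}\in\C[z^{-1}]\,.
\]
Let $V_n$ be the polynomial algebra over $\C[\hbar]$ in the variables $x_{pq}$, where $x$ is a letter and $1\leq p,q\leq n$. The operator $T$ acts on it as a derivation. To a variable $\xi=x_{pq}$ we attach the field
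\begin{equation}\label{eq:field}
\xi(z)=(e^{zT}\xi)+D_\xi\,,\qquad D_\xi=\hbar\sum_y\langle x,y\rangle\frac{\pa}{\pa y_{qp}}\,,
\end{equation}
whose first term acts by multiplication. We put $\vac=1$ and
\begin{equation}\label{eq:Y}
Y(\xi_1\cdots\xi_m,z)={:}\,\xi_1(z)\cdots\xi_m(z)\,{:}\,,
\end{equation}
where the colons move every $D_\xi$ to the right. This is the usual $\beta\gamma$--$bc$ system. We take as known the textbook fact that it is a vertex algebra \cite[section 3.6 and Theorem 4.5]{Kac}.

Take two copies $x',x''$ of each letter, and let $W_n=V_n\otimes_{\C[\hbar]}V_n$ be the polynomial algebra in their entries. An element $a\in V_n$ has two copies $a',a''\in W_n$. On $W_n[z^{-1}]$ we define the even operator
\[
\Delta=\hbar\sum_{x,y}\langle x,y\rangle\sum_{p,q}\frac{\pa}{\pa y''_{qp}}\frac{\pa}{\pa x'_{pq}}\,.
\]
It lowers polynomial degree by two. Let $\mu:W_n[z^{-1}]\to V_n((z))$ be the homomorphism of $\C[z^{-1}]$-algebras with $\mu(a'b'')=(e^{zT}a)b$.

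\begin{lemma}[Wick's theorem]\label{lem:wick}
For $a,b\in V_n$ we have $Y(a,z)b=\mu\,e^{\Delta}(a'b'')$.
\end{lemma}
\begin{proof}
Write $D''_\xi$ for $D_\xi$ acting on the doubly primed variables. The operator $[\Delta,\xi']=D''_\xi$ commutes with $\Delta$, so $e^\Delta\xi'=(\xi'+D''_\xi)e^\Delta$. Since $\Delta b''=0$, we get
\[
e^\Delta(\xi'_1\cdots\xi'_m\,b'')=(\xi'_1+D''_{\xi_1})\cdots(\xi'_m+D''_{\xi_m})\,b''\,.
\]
Each $D''_{\xi_i}$ graded commutes with each $\xi'_j$, so this product equals its normal ordering. Applying $\mu$ gives \eqref{eq:Y}.
\end{proof}

\subsection{Traces}

The space $\Cyc$ is the span of the nonempty words in the letters, modulo the relations $uv=(-1)^{|u||v|}vu$. Reading each letter $x$ as the matrix $(x_{pq})$, a word $w$ has a trace $\Tr(w)\in V_n$. The empty word $\emptyset$ is the identity matrix, so $\Tr(\emptyset)=n$. The map $\ev_n$ is the homomorphism of $\C[\hbar]$-algebras with $w\mapsto\Tr(w)$ and $N\mapsto n$.

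The next lemma is the familiar absence of trace relations in large rank \cite{Procesi}.

\begin{lemma}\label{lem:inj}
The map $\ev=(\ev_n)_{n\geq1}:\cA_{N,\hbar}\to\prod_nV_n$ is injective.
\end{lemma}
\begin{proof}
We define a $\C[\hbar]$-linear map $\rho_n:V_n\to S(\Cyc)[\hbar]$. Suppose a monomial can be written as a product of blocks $x^1_{p_1p_2}x^2_{p_2p_3}\cdots x^l_{p_lp_1}$, with no row index repeated anywhere. We send this product to the product of the cyclic words $x^1\cdots x^l$, and we send all other monomials to $0$. The blocks are unique up to rotation and permutation, and these produce the same signs on both sides. So $\rho_n$ is well defined.

Let $f$ be a product of cyclic words of total length $m$. Then $\ev_nf$ is a sum over $m$ indices, and $\rho_n$ keeps the terms in which they are distinct. Hence
\[
\rho_n\ev_nf=n(n-1)\cdots(n-m+1)f\,.
\]
A polynomial in $N$ with coefficients in $S(\Cyc)[\hbar]$ that is killed by $\ev$ therefore vanishes at all large integers, so it is zero.
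\end{proof}

\section{Vertex algebra of traces}\label{sec:proof}

\subsection{A general construction}

From now on $\Tr(w)$ denotes the sequence of traces in all ranks $n\geq 1$, and $Y$, $\Delta$, $\mu$ act on sequences componentwise. To treat both parts of Theorem \ref{thm:main} together, we fix $s\in\{1,\hbar\}$ and put
\[
\tr=s\Tr\,,\qquad \eps=s\hbar\,.
\]
Let $\cR\subset\prod_nV_n$ be the $\C$-algebra generated, under multiplication of polynomials, by $\eps$ and the $\tr(w)$ for all words $w$, \emph{including the empty word}. Lemma \ref{lem:inj} gives the identifications
\begin{equation}\label{eq:two}
\begin{aligned}
s=1:&\qquad \cR=\cA_{N,\hbar}\,, &\quad \eps&=\hbar\,, &\quad \tr(\emptyset)&=N\,;\\
s=\hbar:&\qquad \cR=\widetilde{\cA}_{\lambda,d}\,, & \eps&=d\,, & \tr(\emptyset)&=\lambda\,.
\end{aligned}
\end{equation}
We define $\cB\subset\prod_nW_n$ in the same way, using words in the letters $x'$ and $x''$ together. The map $\mu$ replaces each letter by a power series whose coefficients are multiples of letters, so $\mu(\cB)\subset\cR[[z]]$.

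\begin{lemma}\label{lem:key}
The operator $\Delta$ preserves $\cB[z^{-1}]$. Moreover, for $f,g\in\cB$,
\[
\Delta(fg)\equiv\Delta(f)\,g+f\,\Delta(g)\pmod{\eps\cB[z^{-1}]}\,.
\]
\end{lemma}
\begin{proof}
Apply $\Delta$ to a product of traces. By the Leibniz rule there is one term for each choice of an occurrence of a letter $x'$ and an occurrence of a letter $y''$. To obtain it, we replace the two occurrences by the matrix units $E_{pq}$ and $E_{qp}$, sum over $p,q$, and multiply by $\pm\hbar\langle x,y\rangle$. We may also rotate and reorder the traces. All the signs depend only on the degrees of the letters, and not on $n,p,q$. According as the two occurrences lie in one trace or in two, we use
\begin{align}
\hbar\sum_{p,q}\tr(E_{pq}\,u\,E_{qp}\,v)&=\hbar s\sum_{p,q}u_{qq}v_{pp}=\frac{\hbar}{s}\,\tr(u)\tr(v)\,,\label{eq:split}\\
\hbar\sum_{p,q}\tr(E_{pq}\,u)\tr(E_{qp}\,v)&=\hbar s^2\sum_{p,q}u_{qp}v_{pq}=\eps\,\tr(uv)\,.\label{eq:join}
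\end{align}
These hold in every rank and for all words $u,v$, empty or not. Since $\hbar/s$ is $\eps$ or $1$, both right hand sides lie in $\cB$. This proves the first claim.

For the second, we may take $f$ and $g$ to be products of traces. The terms of $\Delta(fg)$ missing from $\Delta(f)g+f\Delta(g)$ have one occurrence in $f$ and the other in $g$, so they are of type \eqref{eq:join}.
\end{proof}

\begin{prop}\label{prop:R}
The algebra $\cR$ is a vertex algebra over $\C[\eps,\tr(\emptyset)]$, and
\begin{equation}\label{eq:main}
Y(a,z)b\in(e^{zT}a)\,b+\eps\,\cR((z))\qquad\text{for all }a,b\in\cR\,.
\end{equation}
\end{prop}
\begin{proof}
We have $\Delta a'=\Delta b''=0$. By Lemma \ref{lem:key}, $\Delta^m(a'b'')$ lies in $\eps\cB[z^{-1}]$ for every $m\geq1$. It vanishes in all ranks once $m$ exceeds the number of letters in each term of $a$. Lemma \ref{lem:wick} now gives \eqref{eq:main}, whose first term $\mu(a'b'')$ lies in $\cR[[z]]$.

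Thus $\cR$ contains $\vac$ and is closed under all products $a_{(k)}b$, which vanish for $k\gg0$. The vacuum and Borcherds identities are then equalities between finite sums, and they hold because they hold in every $V_n$. The products are bilinear over $\C[\eps,\tr(\emptyset)]$ because each component of $\eps$ and of $\tr(\emptyset)$ lies in $\C[\hbar]$.
\end{proof}

\subsection{Vertex Poisson structure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:two}, Proposition \ref{prop:R} provides both vertex algebras. Uniqueness in (1) follows from Lemma \ref{lem:inj}. By \eqref{eq:main}, $Y(a,z)b$ has no pole modulo $\eps$, so $\cR/\eps\cR$ is commutative.

The Poisson structure follows in the usual way \cite[section 16.2]{FBZ}. Since $\cR$ has no $\eps$-torsion, the operations $a_{[k]}b=\eps^{-1}a_{(k)}b$, $k\geq0$, are defined on $\cR$ and descend to $\cR/\eps\cR$. They satisfy the vertex Lie algebra axioms, because these axioms hold for the $a_{(k)}b$ and are homogeneous in the products. Finally, apply \eqref{eq:comm} with $k\geq0$ and $l=-1$ to $c\in\cR$. The terms with $j<k$ lie in $\eps^2\cR$, and dividing by $\eps$ leaves the Leibniz rule
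\[
a_{[k]}(bc)\equiv(a_{[k]}b)\,c+(-1)^{|a||b|}\,b\,(a_{[k]}c)\pmod{\eps\cR}\,.
\]
The case $s=\hbar$ completes the proof of (2).
\end{proof}

\begin{remark}
The case $s=1$ gives the other vertex Poisson limit of \cite{Zeng}, in which $\hbar\to0$ with $N$ fixed. For $s=\hbar$, the brackets are the polar part of
\[
\mu\sum_{m\geq1}\frac{1}{m!}\,\Delta^{m-1}\big(d^{-1}\Delta(a'b'')\big)\pmod d\,.
\]
Here the first contraction joins two traces, and modulo $d$ each later one must split a trace. This is the rule that selects the planar contractions in \cite[section 5.2]{Zeng}.
\end{remark}

\section{Comparison with the Deligne category}\label{sec:Deligne}

\subsection{The two constructions agree}

Let $\cC_0$ be a $\Q$-linear, additive, idempotent complete symmetric monoidal category, with ind completion $\cC$. Let $X\in\cC_0$ carry an antisymmetric form $\omega:X\otimes X\to\one$, and put
\[
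V(X)=S\Big(\bigoplus_{k\geq0}X_k\Big)[\hbar]\,,
\]
where each $X_k$ is a copy of $X$. Formulas \eqref{eq:field} and \eqref{eq:Y} involve only the product of a symmetric algebra, contraction with the form, and the symmetry. They therefore define morphisms $\cdot_k:V(X)\otimes V(X)\to V(X)$. This is the $\beta\gamma$ system of \cite[section 3.4.2]{Zeng}.

The Deligne category over $\C[N]$ is generated by two dual objects $\bullet,\circ$. Morphisms between their tensor products are $\C[N]$-linear combinations of diagrams, and a closed loop counts as $N$. Take its graded version for $\cC_0$, and take $X=(\bullet\circ)\otimes U$ with $\omega$ the product of the trace form and $\eta$. The vertex algebra $\cA_{N,\hbar}(A)$ of \cite{Zeng} is by definition
\[
H=\Hom_{\cC}(\one,V(X))\,,\qquad \alpha_{(k)}\beta=\cdot_k\circ(\alpha\otimes\beta)\,.
\]

\begin{prop}
Sending each cyclic word to its trace diagram gives an isomorphism $\pi:\cA_{N,\hbar}\to H$ which respects the vacuum and all the products.
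\end{prop}
\begin{proof}
We extend $\pi$ multiplicatively, using the product of the symmetric algebra $V(X)$. The diagrams $\one\to(\bullet\circ)^{\otimes m}$ correspond to permutations of $m$ objects. Each is a product of trace diagrams, one for each cycle. A symmetric power is a retract of a tensor power, so $\pi$ is surjective.

Reading diagrams as index contractions in $\C^n$ gives a symmetric monoidal functor $F_n$ to graded vector spaces, with $N\mapsto n$. It takes $V(X)$ to $V_n$. It takes $\cdot_k$ to the $k$-th product of $V_n$, since the two are defined by the same formulas. Hence $F=(F_n):H\to\prod_nV_n$ respects the vacuum and the products, and $F\pi=\ev$. By Lemma \ref{lem:inj}, $\pi$ is bijective and $F$ is injective. Since $\ev$ respects the vacuum and the products, so does $\pi$.
\end{proof}

The substitution $N=\lambda/d^{1/2}$, $\hbar=d^{1/2}$ made in \cite[section 5.2]{Zeng} amounts to inverting $\hbar$. So our $\widetilde{\cA}_{\lambda,d}$ is the space $\widetilde{\cA}_{\lambda,d}(A)$ defined there, and Theorem \ref{thm:main}(2) is \cite[Theorem 5.1]{Zeng} for every $A$.

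We have not used that $V(X)$ is itself a vertex algebra object. This result of \cite{Zeng} can also be read off from finite rank.

\begin{prop}
For any $\cC$ and $(X,\omega)$ as above, $V(X)$ is a vertex algebra in $\cC$. That is, the vacuum and translation axioms hold, and the truncation and locality axioms hold after composing with any two morphisms from compact objects.
\end{prop}
\begin{proof}
Give $X_k$ weight $k+\frac12$ and $\hbar$ weight $0$, so that $\cdot_k$ lowers weight by $k+1$. Two morphisms from compact objects factor through weights at most $M$ for some integer $M$. There $\cdot_k$ vanishes for $k\geq2M$, which is truncation. When $X$ is a vector space, \eqref{eq:comm} then gives locality with the exponent $2M$, whatever the dimension.

Consider the vacuum and translation axioms, and locality with this exponent. Restrict them to products of symmetric powers of the $X_k$ and extract a coefficient. Each resulting condition says that a rational linear combination of certain maps $X^{\otimes m}\to X^{\otimes(m-2l)}$ vanishes. Each of these maps contracts $l$ disjoint pairs of positions $i<j$ by $\omega$ and permutes the remaining factors. The coefficients do not depend on $\cC$, $X$ or $\omega$.

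The combination vanishes when $X$ is a symplectic vector space of dimension $2m$, and for this $X$ the maps are linearly independent. Indeed, given $l$ disjoint pairs, choose independent vectors $v_1,\dots,v_m$ such that $\omega(v_i,v_j)$, $i<j$, is $1$ on these pairs and $0$ otherwise. On $v_1\otimes\cdots\otimes v_m$ only the maps contracting these pairs are nonzero, and their values are independent. So all the coefficients are zero, and the axioms hold in every $\cC$.
\end{proof}

\subsection{The main example}

For $A=\C[\epsilon_1,\epsilon_2]$, the space $U$ has a basis $c,Z_1,Z_2,b$, to which we give degrees $1,0,0,-1$. With the signs of \cite{GLSZ}, the nonzero values of the form are
\[
\eta(b,c)=\eta(c,b)=\eta(Z_2,Z_1)=-\eta(Z_1,Z_2)=1\,.
\]
Put $P=[Z_1,Z_2]$, $J=\Tr(bcc)+\Tr(cP)$ and $Q=J_{(0)}$. For completeness we include the standard anomaly cancellation, which is the same computation as in \cite[section 4.3]{Zeng}.

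\begin{prop}
The operator $Q$ on $\cA_{N,\hbar}$ squares to zero.
\end{prop}
\begin{proof}
By \eqref{eq:comm}, $2Q^2=(J_{(0)}J)_{(0)}$. By Lemma \ref{lem:wick}, $J_{(0)}J$ is the residue of $\mu(\Delta+\frac12\Delta^2+\frac16\Delta^3)(J'J'')$. The last term has degree $2$ and contains no letters, so it is zero.

The first term contributes $\hbar Q_0J$, where $Q_0$ is the odd derivation with $Q_0c=c^2$, $Q_0Z_i=[c,Z_i]$ and $Q_0b=bc+cb+P$. Graded cyclicity gives
\[
Q_0J=\Tr\big((bc+cb+P)c^2\big)+\Tr(c^2P)-\Tr(c[c,P])=0\,.
\]

In the second term, each summand of $J$ can only be paired with itself. Contracting $b'$ with $c''$, respectively $Z_2'$ with $Z_1''$, gives $\hbar/z$ times
\[
\Tr\big((c'c'c''-c''c'c')\,b''\big)\,,\qquad -\Tr\big((c''[c',Z_1']+[c',Z_1']c'')\,Z_2''\big)\,.
\]
We then contract $c'$ with $b''$, respectively $Z_1'$ with $Z_2''$, using \eqref{eq:split}. The first expression yields $2\hbar^2z^{-2}\big(N\Tr(c'c'')-\Tr(c')\Tr(c'')\big)$ and the second yields its negative. Hence $J_{(0)}J=0$.
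\end{proof}

By \eqref{eq:comm}, $Q$ is a derivation of all the products. Setting $\hbar=1$ and taking cohomology, we obtain the large $N$ vertex algebra of \cite{CG} as it is defined in \cite{Zeng}.

\end{document}
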